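# ASCENDING CHAINS IN THE MAXIMAL IDEAL SPACE OF $H^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the algebra $H^\infty$ of bounded analytic functions on the unit disc. We show that every strictly increasing sequence of support sets of representing measures for $H^\infty$ is finite, and that the same is true for closures of Gleason parts. Consequently, the maximal ideal space of $L^\infty$ is the disjoint union of the maximal support sets for $H^\infty+C$, and every Gleason part other than the disc lies in the closure of a maximal part. We also show that a weak peak set for $H^\infty$ is a set of antisymmetry if and only if it is a limit of the support sets that it contains.

## 1. Introduction

Many questions about Douglas algebras and Toeplitz operators are decided one support set at a time. This paper is concerned with the way in which these sets fit together. We begin with the definitions.

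Let $\mathbf D$ be the unit disc and $\mathbf T$ the unit circle. Write $M$ for the maximal ideal space of $H^\infty$, and $X\subset M$ for that of $L^\infty=L^\infty(\mathbf T)$. Each $m\in M$ has a unique representing measure $\mu_m$ on $X$. The closed support $S(m)$ of $\mu_m$ is called a *support set*. If $m\in\mathbf D$, then $S(m)=X$. The sets $S(m)$ with $m\notin\mathbf D$ are proper subsets of $X$, and are called the *support sets for* $H^\infty+C$.

A function $f\in L^\infty$ belongs to $H^\infty+C$ if and only if $f|S\in H^\infty|S$ for every support set $S$ for $H^\infty+C$. By the theorem of Axler, Chang, Sarason and Volberg [1,15], the semi-commutator $T_fT_g-T_{fg}$ is compact if and only if on each such $S$ one of $\bar f$, $g$ agrees with a function in $H^\infty$.

The basic structural fact is an unpublished theorem of Hoffman: if two support sets intersect, then one contains the other. Thus lying in a common support set for $H^\infty+C$ is an equivalence relation on $X$, and each equivalence class is the union of a chain. Does this chain have a largest member? In other words, *is every support set for $H^\infty+C$ contained in a maximal one?*

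There is a parallel question for the Gleason parts $P(m)$, $m\in M$. Call a part $P\ne\mathbf D$ *maximal* if $\overline P$ is not properly contained in the closure of any part other than $\mathbf D$. *Does every part other than $\mathbf D$ lie in the closure of a maximal part?*

Thin interpolating sequences provide examples of maximal support sets and maximal parts, and such maximality has been studied by Budde [2] and Suárez [14]. To our knowledge, both questions have remained open. Zorn's lemma does not answer them, because it is not clear that a chain has an upper bound. For instance, the inequalities $\mu_{m_j}(E)>0$ need not pass to a limit point of $\{m_j\}$.

The difficulty is already present along a single geodesic of $\mathbf D$. There it becomes the old problem of whether $\beta\mathbf Z$ contains a strictly increasing sequence of orbit closures; see [8]. That problem was solved only in 2022, when Zelenyuk [17] showed that no such sequence exists. His theorem is the closest predecessor of our main results.

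**Theorem 1.1.** *There is no infinite sequence $m_1,m_2,\dots$ in $M$ such that*
$$S(m_1)\subsetneq S(m_2)\subsetneq S(m_3)\subsetneq\cdots.$$

**Theorem 1.2.** *There is no infinite sequence $m_1,m_2,\dots$ in $M$ such that*
$$\overline{P(m_1)}\subsetneq \overline{P(m_2)}\subsetneq \overline{P(m_3)}\subsetneq\cdots.$$

**Corollary 1.3.** (i) *Every support set for $H^\infty+C$ is contained in a unique maximal one, and the maximal support sets form a partition of $X$. The support sets containing a given point are well ordered by reverse inclusion.*

(ii) *Every Gleason part other than $\mathbf D$ lies in the closure of a maximal part.*

In passing from $\beta\mathbf Z$ to $H^\infty$ one meets two obstacles.

(1) The orbit closures in $\beta\mathbf Z$ are the principal left ideals of a semigroup. No such description is available for support sets. We use instead a fixed point argument, whose main input is a supply of functions that are constant on prescribed closed sets.

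(2) The set $S(m)$ is not confined to bounded hyperbolic distance from $m$. It involves all smaller scales, up to sets of small measure. Hence functions that vary slowly in the hyperbolic metric, which suffice for Theorem 1.2, do not suffice for Theorem 1.1. We replace them by averages over stopping arcs.

Recall that $S\subset X$ is a *set of antisymmetry* for an algebra if every function in the algebra that is real on $S$ is constant on $S$. Every support set has this property. Sarason [13] asked for the precise connection between the support sets and the sets of antisymmetry for $H^\infty+C$; see also Gorkin [7]. The maximal sets of antisymmetry for $H^\infty+C$ are *weak peak sets* for $H^\infty$, that is, intersections of peak sets. For weak peak sets we have the following answer.

**Theorem 1.4.** *A nonempty weak peak set $S\subset X$ for $H^\infty$ is a set of antisymmetry for $H^\infty$ if and only if it has the following property: whenever $U_1,\dots,U_p$ are open sets each of which meets $S$, there is a support set contained in $S$ that meets each of $U_1,\dots,U_p$.*

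This property says that $S$ is a limit, in the Vietoris topology, of support sets contained in $S$.

The paper is organized as follows. Section 2 collects the facts about support sets that we need. In Section 3 we introduce a relation $\ll$ between closed sets and show that it admits no infinite ascending chain. In Section 4 we describe support sets by dyadic arcs and construct the stopping arcs. These are used in Section 5 to prove Theorem 1.1. Theorem 1.2 and Corollary 1.3 are proved in Section 6. Section 7 contains the proof of Theorem 1.4.

## 2. Support sets and related facts

Our general references are [5,6,9]. We identify $L^\infty$ with $C(X)$, and measurable subsets of $\mathbf T$, modulo null sets, with clopen subsets of $X$. The space $X$ is extremally disconnected: disjoint open sets have disjoint closures. Every singleton in $X$ is a support set for $H^\infty+C$.

For $f\in L^\infty$ the function
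$$\tilde f(m)=\int_X f\,d\mu_m$$
is continuous on $M$, and on $\mathbf D$ it is the Poisson integral of $f$. If $f\ge0$, then $f$ vanishes on $S(m)$ if and only if $\tilde f(m)=0$. By the corona theorem [3], each $m\in M$ is the limit of an ultrafilter on $\mathbf D$. Given an ultrafilter $\mathfrak u$, we say that a statement holds *for $\mathfrak u$-almost all* points if it holds on a set belonging to $\mathfrak u$.

The next two lemmas go back to Hoffman. We include their short proofs.

**Lemma 2.1.** *Every support set is a weak peak set for $H^\infty$. If $S$ is a weak peak set for $H^\infty$ and $m\in M$, then either $S(m)\subset S$ or $\mu_m(S)=0$.*

*Proof.* Let $m'\in M$, and let $N$ be a clopen set disjoint from $S(m')$. Let $h$ be an outer function with $|h|=\exp(-\chi_N)$. Both $h$ and $1/h$ belong to $H^\infty$ and are unimodular on $S(m')$. Hence $|m'(h)|=1$, which forces $h$ to be constant on $S(m')$. We may assume that the constant is $1$. Then $(1+h)/2$ peaks on a set that contains $S(m')$ and misses $N$. This proves the first assertion.

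Now suppose that $\mu_m(S)>0$, and let $g\in H^\infty$ peak on a set $F\supset S$. Then $m(g)^n=\int g^nd\mu_m\to\mu_m(F)>0$. Therefore $m(g)=1$ and $\mu_m(F)=1$. Thus $S(m)$ lies in every peak set containing $S$. $\square$

**Lemma 2.2.** *If two support sets intersect, then one of them contains the other.*

*Proof.* Suppose that neither of $S(m)$, $S(m')$ contains the other. By Lemma 2.1 there are clopen sets $U_n$ disjoint from $S(m')$ with $\mu_m(U_n)\to1$, and clopen sets $V_n$ disjoint from $S(m)$ with $\mu_{m'}(V_n)\to1$. The open sets
$$U=\bigcup_n\Big(U_n\setminus\bigcup_{l\le n}V_l\Big),\qquad V=\bigcup_n\Big(V_n\setminus\bigcup_{l\le n}U_l\Big)$$
are disjoint, and $\mu_m(U)=\mu_{m'}(V)=1$. Their closures are disjoint and contain $S(m)$ and $S(m')$ respectively. $\square$

## 3. A fixed point argument

In this section $(Y,\nu)$ is any probability space, and $X_\nu$ is the maximal ideal space of $L^\infty(\nu)$. As before, functions in $L^\infty(\nu)$ are regarded as continuous functions on $X_\nu$, and measurable sets as clopen sets. We give
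$$\mathcal U=\{f\in L^\infty(\nu):0\le f\le1\}$$
the metric of $L^1(\nu)$.

**Definition 3.1.** Let $S\subset S'$ be nonempty closed subsets of $X_\nu$. We write $S\ll S'$ if the following two conditions hold.

(a) There is a measurable function $\kappa:Y\to\mathbf N$ such that each of the clopen sets $\{\kappa\le k\}$ misses $S$, while the union of the sets $S'\cap\{\kappa\le k\}$, $k\in\mathbf N$, is dense in $S'$.

(b) There is a continuous map $\Psi:\mathcal U\to\mathcal U$ with relatively compact range such that $\Psi f$ is constant on $S$ for every $f\in\mathcal U$. Moreover, if $f$ equals a constant $\gamma$ on $S'$, then $\Psi f=\gamma$ on $S$.

The map $\Psi$ need not be linear. The substance of (b) is its continuity in $L^1(\nu)$, which in general rules out taking $\Psi f$ to be the value of $f$ at a point of $S$.

**Proposition 3.2.** *There is no infinite sequence $S_1\ll S_2\ll S_3\ll\cdots$ in $X_\nu$.*

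*Proof.* Suppose that there is such a sequence. For $j\ge1$, let $\Psi_j$ be given by (b) for the pair $S_{2j}\ll S_{2j+1}$, and let $\kappa_j$ be given by (a) for the pair $S_{2j+1}\ll S_{2j+2}$. For $\mathbf f=(f_1,f_2,\dots)\in\mathcal U^{\mathbf N}$, define
$$g_j(\mathbf f)(y)=\Big(1-\sum_{j<i\le\kappa_j(y)}f_i(y)\Big)_+,\qquad y\in Y,$$
where $x_+=\max\{x,0\}$. Then $g_j(\mathbf f)\in\mathcal U$, and for every $k$,
$$\|g_j(\mathbf f)-g_j(\mathbf f')\|_1\le\sum_{j<i\le k}\|f_i-f_i'\|_1+\nu\{\kappa_j>k\}.$$
Hence $g_j$ is continuous in the product topology.

Regard $\mathcal U^{\mathbf N}$ as a closed convex subset of the Banach space of sequences with norm $\sum_j2^{-j}\|f_j\|_1$. On $\mathcal U^{\mathbf N}$ this norm induces the product topology. The map
$$\mathbf f\mapsto(\Psi_1g_1(\mathbf f),\Psi_2g_2(\mathbf f),\dots)$$
is continuous, and its range lies in a product of compact subsets of $\mathcal U$. By Schauder's theorem it has a fixed point $\mathbf f$. Write $g_j=g_j(\mathbf f)$. Since $f_j=\Psi_jg_j$, the function $f_j$ equals a constant $\gamma_j\in[0,1]$ on $S_{2j}$.

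Fix $j$. If $i>j$, then $S_{2j+2}\subset S_{2i}$, and so $f_i=\gamma_i$ on $S_{2j+2}$. Consequently
$$g_j=\Big(1-\sum_{j<i\le k}\gamma_i\Big)_+\quad\text{on}\quad S_{2j+2}\cap\{\kappa_j=k\}.\tag{3.1}$$
Let $x\in S_{2j+1}$. By (a), for every $k_0$ the point $x$ lies in the closure of the union of the sets in (3.1) with $k>k_0$. Since $g_j$ is continuous on $X_\nu$, the value $g_j(x)$ is the limit of the constants in (3.1) as $k\to\infty$. Thus $g_j$ is constant on $S_{2j+1}$, and (b) gives
$$\gamma_j=\Big(1-\sum_{i>j}\gamma_i\Big)_+\qquad\text{for every } j\ge1.\tag{3.2}$$
If $\sum_i\gamma_i=\infty$, then (3.2) says that every $\gamma_j$ is $0$. If $\sum_i\gamma_i<\infty$, then (3.2) says that $\gamma_j\to1$. In either case we have a contradiction. $\square$

The system (3.2) is a numerical form of Yablo's paradox [16], in which each sentence of an infinite list asserts that all the later ones are false.

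## 4. Dyadic arcs

We identify $\mathbf T$ with $\mathbf R/\mathbf Z$. Write $|E|$ for the Lebesgue measure of $E$, and $\langle f\rangle_I$ for the average of $f$ over an arc $I$. For $a\in\{0,1/3\}$, the grid $\mathcal D^a$ consists of the arcs
$$a+[i2^{-n},(i+1)2^{-n}),\qquad 0\le i<2^n,\quad n\ge0.$$
We call $n$ the generation of such an arc. If $I$ has generation $n$, then $I^{(k)}$ denotes the arc of generation $\max\{n-k,0\}$ in the same grid that contains $I$. The following lemma uses the familiar one-third trick.

**Lemma 4.1.** *For each $m\in M\setminus\mathbf D$ there are an $a\in\{0,1/3\}$ and an ultrafilter $\mathfrak u$ on $\mathcal D^a$ with $\lim_{\mathfrak u}|I|=0$ such that for every nonnegative $f\in L^\infty$,*
$$f=0\ \text{ on }S(m)\iff\lim_{\mathfrak u}\langle f\rangle_{I^{(k)}}=0\ \text{ for every }k\ge0.\tag{4.1}$$

*Proof.* Let $\mathfrak z$ be an ultrafilter on $\mathbf D$ converging to $m$. Then $\lim_{\mathfrak z}|z|=1$. For $z=|z|e^{2\pi i\theta}$, define $n=n(z)$ by $2^{-n-1}<1-|z|\le2^{-n}$, and let $I_a(z)\in\mathcal D^a$ be the arc of generation $n$ containing $\theta$. For $k<n$ set
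$$\delta_{a,k}(z)=2^n\operatorname{dist}(\theta,a+2^{k-n}\mathbf Z).$$
This quantity is nondecreasing in $k$. The distance between $2^{k-n}\mathbf Z$ and $\frac13+2^{k-n}\mathbf Z$ is $2^{k-n}/3$. Hence $\delta_{0,k}+\delta_{1/3,k}\ge2^k/3$. We can therefore fix an $a$ such that
$$\lim_{k\to\infty}\lim_{\mathfrak z}\delta_{a,k}(z)=\infty.\tag{4.2}$$
Let $\mathfrak u$ be the image of $\mathfrak z$ under the map $z\mapsto I=I_a(z)$.

The Poisson kernel for $z$, evaluated at $t\in\mathbf T$, is comparable to $2^{-n}/(2^{-2n}+\operatorname{dist}(t,\theta)^2)$. Thus there are an absolute constant $c$ and constants $c_k>0$ such that
$$c_k\langle f\rangle_{I^{(k)}}\le\tilde f(z)\le c\,2^k\langle f\rangle_{I^{(k)}}+\frac{c\|f\|_\infty}{1+\delta_{a,k}(z)}$$
for $f\ge0$ and $k<n$. Taking limits along $\mathfrak z$ and using (4.2), we obtain (4.1). $\square$

In this situation we say that $\mathfrak u$ *represents* $S(m)$. Since $\langle f\rangle_{I^{(k)}}\le2\langle f\rangle_{I^{(k+1)}}$, it suffices to check the right-hand side of (4.1) for infinitely many $k$.

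Given a subfamily $\mathcal B$ of a grid $\mathcal D$, define
$$\sigma(\mathcal B,J)=\frac1{|J|}\Big|\bigcup\{Q\in\mathcal B:Q\subsetneq J\}\Big|,\qquad J\in\mathcal D.$$
We now construct the stopping arcs. They have to be negligible from the point of view of the smaller support set, and yet enclose the larger one.

**Lemma 4.2.** *Let $S$ and $S'$ be support sets represented by ultrafilters $\mathfrak u$ and $\mathfrak v$ on the same grid $\mathcal D$. Let $E$ be a measurable subset of $\mathbf T$ which, as a clopen set, misses $S$ and meets $S'$. Then there is a family $\mathcal B\subset\mathcal D$ with the following three properties:*

(1) *$\lim_{\mathfrak u}\sigma(\mathcal B,J^{(k)})=0$ for every $k\ge0$.*

(2) *There are infinitely many $l$ such that $I^{(l)}\in\mathcal B$ for $\mathfrak v$-almost all $I$.*

(3) *Almost every $t\in\mathbf T\setminus E$ belongs to only finitely many members of $\mathcal B$.*

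*Proof.* Write $e(Q)=|E\cap Q|/|Q|$ and $a_l=\lim_{\mathfrak v}e(I^{(l)})$. By (4.1), there is an $l_0$ with $a_{l_0}>0$, and
$$\lim_{\mathfrak u}e(J^{(k)})=0\qquad\text{for every }k.\tag{4.3}$$
By considering maximal arcs, we have for $J\in\mathcal D$ and $\lambda>0$ the usual inequality
$$\Big|\bigcup\{Q\in\mathcal D:Q\subset J,\ e(Q)>\lambda\}\Big|\le\frac{e(J)}\lambda|J|.\tag{4.4}$$

Case I. Suppose that $\limsup_la_l>\lambda$ for some $\lambda>0$. Take $\mathcal B=\{Q:e(Q)>\lambda\}$. Then (2) is immediate, (1) follows from (4.3) and (4.4), and (3) follows from the Lebesgue density theorem.

Case II. Suppose that $a_l\to0$. For $n\ge1$ set $\lambda_n=2^{-n^2}$ and $W_n=(\lambda_{n+1},\lambda_n]$. Let $\mathcal B_n$ consist of the arcs $Q$ for which there is a $d\ge1$ such that
$$e(Q)>\lambda_n,\qquad e(Q^{(i)})\in W_n\ \text{ for }0<i<d,\qquad e(Q^{(d)})\le\lambda_{n+1}.$$
These are the arcs at which the martingale $e$ completes an upcrossing of $W_n$. We claim that
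$$\sigma(\mathcal B_n,J)\le\min\{2^{-n},e(J)/\lambda_n\}\qquad\text{if }e(J)\notin W_n.\tag{4.5}$$
The second bound is (4.4). For the first, let $Q\in\mathcal B_n$ and $Q\subsetneq J$. Since $e(J)\notin W_n$, the arc $J$ is not one of the $Q^{(i)}$ with $0<i<d$. Hence $Q^{(d)}\subset J$. Thus $Q$ lies in one of the maximal dyadic arcs $R\subset J$ with $e(R)\le\lambda_{n+1}$. These arcs are disjoint. Applying (4.4) to each of them, we get $\sigma(\mathcal B_n,J)\le\lambda_{n+1}/\lambda_n\le2^{-n}$. This proves (4.5).

Call a set $A\subset\mathbf N$ *$k$-bad* if $e(J^{(k)})\in\bigcup_{n\in A}W_n$ for $\mathfrak u$-almost all $J$. Since the $W_n$ are disjoint, the intersection of two $k$-bad sets is $k$-bad. By (4.3), a $k$-bad set is infinite. Now take an uncountable family of infinite subsets of $\mathbf N$ with pairwise finite intersections. For each $k$, at most one member of the family is $k$-bad. Hence there is an infinite set $A$ that is not $k$-bad for any $k$. Define
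$$\mathcal B=\bigcup_{n\in A}\mathcal B_n.$$

Fix $k$. Since $\mathfrak u$ is an ultrafilter, $e(J^{(k)})\notin\bigcup_{n\in A}W_n$ for $\mathfrak u$-almost all $J$. For these $J$, (4.5) gives
$$\sigma(\mathcal B,J^{(k)})\le\sum_{n=1}^\infty\min\{2^{-n},e(J^{(k)})/\lambda_n\}.$$
Together with (4.3), this proves (1).

The number $e(\mathbf T)$ belongs to at most one $W_n$. Hence $\sum_n\sigma(\mathcal B_n,\mathbf T)<\infty$ by (4.5). By the Borel–Cantelli lemma, almost every $t$ is covered by only finitely many of the families $\mathcal B_n$. For each $n$, almost every $t\notin E$ lies in only finitely many arcs with $e(Q)>\lambda_n$. This proves (3).

Finally, let $n\in A$ be such that $\lambda_n<a_{l_0}$. Choose $L>l_0$ with $a_L<\lambda_{n+1}$. For $\mathfrak v$-almost all $I$ we have $e(I^{(l_0)})>\lambda_n$ and $e(I^{(L)})\le\lambda_{n+1}$. If $l$ is the largest index in $[l_0,L)$ with $e(I^{(l)})>\lambda_n$, then $I^{(l)}\in\mathcal B_n$. There are finitely many possible values of $l$, so one value $l(n)$ occurs for $\mathfrak v$-almost all $I$. For this value,
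$$2^{l_0-l(n)-1}a_{l_0}\le a_{l(n)+1}\le\lambda_n.$$
Hence $l(n)\to\infty$ as $n\to\infty$ in $A$. This proves (2). $\square$

## 5. Chains of support sets

We apply Section 3 with $Y=\mathbf T$ and with $\nu$ equal to the Lebesgue measure, so that $X_\nu=X$.

**Proposition 5.1.** *Let $S\subsetneq S'$ be support sets represented by ultrafilters $\mathfrak u$ and $\mathfrak v$ on the same grid $\mathcal D$. Then $S\ll S'$.*

*Proof.* Let $S'=S(m')$. By Lemma 2.1, $\mu_{m'}(S)=0$. For the same reason $\mu_0(S)=0$, where $\mu_0$, the representing measure for the origin, gives each clopen set its Lebesgue measure. Choose clopen sets $N_1\supset N_2\supset\cdots\supset S$ with $\mu_{m'}(N_k)+|N_k|\to0$. For $t\in\mathbf T$, let $\kappa(t)$ be the least $k$ such that $t\notin N_k$. This is finite almost everywhere, and the clopen set $\{\kappa\le k\}$ is $X\setminus N_k$. The union of these clopen sets has full $\mu_{m'}$-measure, so its intersection with $S'$ is dense in $S'$. This verifies condition (a).

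For condition (b), choose a clopen set $E$ that misses $S$ and meets $S'$, and let $\mathcal B$ be given by Lemma 4.2. For $t\in\mathbf T$, let $Q(t)$ be the smallest member of $\mathcal B\cup\{\mathbf T\}$ that contains $t$. If there is no smallest member, set $Q(t)=\mathbf T$. Define
$$(\Psi f)(t)=\langle f\rangle_{Q(t)},\qquad f\in\mathcal U.$$
The map $\Psi$ is the composition of
$$f\mapsto(\langle f\rangle_Q)_{Q\in\mathcal D}\in[0,1]^{\mathcal D}\qquad\text{and}\qquad(y_Q)_{Q\in\mathcal D}\mapsto y_{Q(\cdot)}\in\mathcal U.$$
Both maps are continuous, the second by dominated convergence. Since $[0,1]^{\mathcal D}$ is compact, $\Psi$ has relatively compact range. Two steps remain.

Step I. We show that $\Psi f$ is constant on $S$. For $J\in\mathcal D$, let $J^*$ be the smallest member of $\mathcal B\cup\{\mathbf T\}$ that contains $J$. Set
$$\gamma=\lim_{\mathfrak u}\langle f\rangle_{J^*}.$$
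Fix $k$. By Lemma 4.2(1), $\mathfrak u$-almost all $J$ have generation greater than $k$ and satisfy $\sigma(\mathcal B,J^{(k+1)})<2^{-k-1}$. For such a $J$, none of $J,J^{(1)},\dots,J^{(k)}$ belongs to $\mathcal B$. Consequently $Q(t)=J^*$ for every $t\in J^{(k)}$ that is not covered by a member of $\mathcal B$ properly contained in $J^{(k)}$. Therefore
$$\langle|\Psi f-\gamma|\rangle_{J^{(k)}}\le\sigma(\mathcal B,J^{(k)})+|\langle f\rangle_{J^*}-\gamma|.$$
The right-hand side tends to $0$ along $\mathfrak u$. By (4.1), $\Psi f=\gamma$ on $S$.

Step II. Suppose that $f$ equals a constant $\gamma'$ on $S'$. Let $l$ be one of the integers in Lemma 4.2(2), and let $I$ be such that $I^{(l)}\in\mathcal B$. By Lemma 4.2(3), we have $Q(t)\subset I^{(l)}$ for almost every $t\in I^{(l)}\setminus E$. At such a point, $|\Psi f-\gamma'|$ is at most the dyadic maximal function of $(f-\gamma')\chi_{I^{(l)}}$. The dyadic maximal operator has norm at most $2$ on $L^2$. Hence
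$$\langle(1-\chi_E)|\Psi f-\gamma'|^2\rangle_{I^{(l)}}\le4\langle|f-\gamma'|^2\rangle_{I^{(l)}}.$$
By (4.1), the right-hand side tends to $0$ along $\mathfrak v$. This holds for infinitely many $l$. Applying (4.1) again, we find that $(1-\chi_E)|\Psi f-\gamma'|^2$ vanishes on $S'$. Since $S\subset S'\setminus E$, we have $\Psi f=\gamma'$ on $S$. $\square$

*Proof of Theorem* 1.1. Suppose that $S(m_1)\subsetneq S(m_2)\subsetneq\cdots$. None of these sets is $X$, so no $m_j$ lies in $\mathbf D$. By Lemma 4.1, after passing to a subsequence we may assume that all of them are represented on the same grid. Proposition 5.1 then gives $S(m_1)\ll S(m_2)\ll\cdots$, contrary to Proposition 3.2. $\square$

## 6. Chains of Gleason parts

Let $p$ be an ultrafilter on a set with a metric $d$. A subset $B$ is said to be *remote from* $p$ if $\lim_pd(z,B)=\infty$, where $d(z,\emptyset)=\infty$. The family of such sets is closed under taking subsets, finite unions and $R$-neighborhoods.

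Let $(\Lambda,d)$ be a countable metric space in which every ball is finite. Give $\Lambda$ a probability measure $\nu$ that charges every point. Then $X_\nu=\beta\Lambda$, and $\mathcal U$ is the compact space $[0,1]^\Lambda$. For $p\in\beta\Lambda$, define
$$O(p)=\{q\in\beta\Lambda:\text{no member of } q\text{ is remote from }p\}.$$
This is a closed set containing $p$. By compactness, a set $B\subset\Lambda$, regarded as a clopen set, misses $O(p)$ if and only if it is remote from $p$.

**Lemma 6.1.** *If $O(p)\subsetneq O(q)$, then $O(p)\ll O(q)$.*

*Proof.* Choose $B\subset\Lambda$ that is remote from $p$ but not from $q$. Set $\rho(z)=1+d(z,B)$, and let $\kappa$ be the integer part of $\rho$. Each set $\{\kappa\le k\}$ is remote from $p$. Suppose that $A\subset\Lambda$ is not remote from $q$. Then there is an $R\in\mathbf N$ such that $q$-almost all points lie within distance $R$ of both $A$ and $B$. These points lie within distance $R$ of $A\cap\{\kappa\le2R+1\}$, so this set meets $O(q)$. This verifies (a).

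For (b) we use a variant of Hausdorff's formula for extending continuous functions. Define
$$h(z,b)=\frac{d(z,b)-d(z,B)}{\rho(z)},\qquad(\Psi f)(z)=\max_{b\in B}\{f(b)-h(z,b)\}.$$
We have $h\ge0$, with equality when $b$ is a nearest point to $z$. Thus $0\le\Psi f\le1$, and only those $b$ with $h(z,b)\le1$ matter in the maximum. They satisfy
$$d(z,b)\le2\rho(z),\tag{6.1}$$
so there are finitely many of them for each $z$. Hence $\Psi$ is a continuous map of the compact space $\mathcal U$ into itself.

If $h(z,b)\le1$ and $s=d(z,z')$, then
$$h(z',b)\le\frac{h(z,b)\rho(z)+2s}{\rho(z')}\le h(z,b)+\frac{3s}{\rho(z')}.$$
It follows that
$$|(\Psi f)(z)-(\Psi f)(z')|\le\frac{3d(z,z')}{\min\{\rho(z),\rho(z')\}}.\tag{6.2}$$
Let $\gamma=\lim_p\Psi f$ and $\epsilon>0$. Since $\lim_p\rho=\infty$, (6.2) shows that $\{|\Psi f-\gamma|>\epsilon\}$ is remote from $p$. Therefore $\Psi f=\gamma$ on $O(p)$.

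Suppose now that $f=\gamma'$ on $O(q)$. Then $A=\{|f-\gamma'|>\epsilon\}$ is remote from $q$. Let $A'=\{|\Psi f-\gamma'|>\epsilon\}$. By (6.1), every $z\in A'$ satisfies $d(z,A)\le2\rho(z)$. If $A'$ were not remote from $q$, there would be an $R$ such that $q$-almost all $w$ lie within distance $R$ of both $A'$ and $B$. For these $w$ we would have $d(w,A)\le R+2(1+2R)$, which is impossible. Hence $\Psi f=\gamma'$ on $O(q)$, and in particular on $O(p)$. $\square$

From now on $d$ is the hyperbolic metric on $\mathbf D$. Let $\varphi_z(\zeta)=(\zeta+z)/(1+\bar z\zeta)$. We need three results of Hoffman [10]; see also [6, Chapter X].

(H1) If an ultrafilter $\mathfrak z$ on $\mathbf D$ converges to $m$, then $P(m)=\{\lim_{\mathfrak z}\varphi_z(\zeta):\zeta\in\mathbf D\}$.

(H2) If $P(m)$ is nontrivial, that is, $P(m)\neq\{m\}$, then $m$ lies in the closure of an interpolating sequence.

(H3) If $b$ is the Blaschke product of an interpolating sequence $Z$, then $|b|$ is bounded away from $0$ on $\{z:d(z,Z)\ge1\}$.

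For each $m$ with a nontrivial part, fix an interpolating sequence $Z_m$ and an ultrafilter $\mathfrak z_m$ on $\mathbf D$ that contains $Z_m$ and converges to $m$.

**Lemma 6.2.** *Suppose that $P(m)$ and $P(m')$ are nontrivial. Then $\overline{P(m)}\subset\overline{P(m')}$ if and only if every subset of $\mathbf D$ that is remote from $\mathfrak z_{m'}$ is remote from $\mathfrak z_m$.*

*Proof.* Suppose that $m\in\overline{P(m')}$ and that $B$ is not remote from $\mathfrak z_m$. For some $R$, the set $Z=\{z\in Z_m:d(z,B)<R\}$ belongs to $\mathfrak z_m$. Its Blaschke product $b$ vanishes at $m$. Let $\delta>0$ be the lower bound in (H3). Some point of $P(m')$ satisfies $|b|<\delta$. By (H1), there is a $\zeta\in\mathbf D$ such that $|b(\varphi_z(\zeta))|<\delta$ for $\mathfrak z_{m'}$-almost all $z$. For these $z$ we have $d(z,B)\le d(0,\zeta)+1+R$. Thus $B$ is not remote from $\mathfrak z_{m'}$.

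Conversely, assume the condition on remote sets. Let $V$ be a closed neighborhood in $M$ of a point of $P(m)$. By (H1), $V\cap\mathbf D$ is not remote from $\mathfrak z_m$, and hence not remote from $\mathfrak z_{m'}$. So there is an $r<1$ such that for $\mathfrak z_{m'}$-almost all $z$ we can choose $\zeta_z$ with $|\zeta_z|\le r$ and $\varphi_z(\zeta_z)\in V$. Let $\zeta=\lim_{\mathfrak z_{m'}}\zeta_z$. By the Schwarz–Pick lemma, $\varphi_z(\zeta_z)$ and $\varphi_z(\zeta)$ have the same limit in $M$ along $\mathfrak z_{m'}$. This limit lies in $V\cap P(m')$. Hence $P(m)\subset\overline{P(m')}$. $\square$

*Proof of Theorem* 1.2. Let $\Lambda$ be a maximal subset of $\mathbf D$ whose distinct points are at distance at least $1$ from each other. Balls in $\Lambda$ are finite. Choose a retraction $\pi:\mathbf D\to\Lambda$ with $d(z,\pi(z))\le1$, and let $p_m$ be the image of $\mathfrak z_m$ under $\pi$. A set $B\subset\mathbf D$ is remote from $\mathfrak z_m$ if and only if $\pi(B)$ is remote from $p_m$. Thus Lemma 6.2 says that, for nontrivial parts,
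$$\overline{P(m)}\subset\overline{P(m')}\iff O(p_m)\subset O(p_{m'}).$$
In a strictly increasing sequence of closures of parts, all parts after the first are nontrivial. Such a sequence would therefore give a strictly increasing sequence of sets $O(p)$. This is ruled out by Lemma 6.1 and Proposition 3.2. $\square$

*Proof of Corollary* 1.3. By Theorem 1.1, every nonempty family of support sets has a maximal member. Lemma 2.2 shows that distinct maximal support sets for $H^\infty+C$ are disjoint, and that the support sets containing a given point form a chain. Since singletons are support sets, (i) follows. In the same way, (ii) follows from Theorem 1.2. $\square$

If $\Lambda$ is a countable group $G$ with a right-invariant metric whose balls are finite, then $O(p)$ is the orbit closure $\overline{Gp}$ in $\beta G$. For $G=\mathbf Z$, Lemma 6.1 and Proposition 3.2 thus recover Zelenyuk's theorem [17].

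## 7. Sets of antisymmetry

For $z\in\mathbf D$ and $R\ge1$, write
$$\Gamma_R(z)=\{\zeta\in\mathbf T:|\zeta-z|\le R(1-|z|)\}.$$
On measurable subsets of $\mathbf T$, $\mu_z$ is the harmonic measure at $z$. We have $\mu_z(\Gamma_R(z))\ge1-c/R$ with an absolute constant $c$. The symbol $c_R$ will denote positive constants that depend only on $R$.

**Lemma 7.1.** *If $f\in L^\infty$ is nonnegative, $z\in\mathbf D$ and $\lambda>0$, then*
$$\mu_z\Big\{\zeta\in\Gamma_R(z):\sup_{|z|\le s<1}\tilde f(s\zeta)>\lambda\Big\}\le c_R\frac{\tilde f(z)}\lambda.$$

*Proof.* We may assume that $\lambda>8\tilde f(z)$. Let $\delta=1-|z|$, and write $f=f_1+f_2$ with $f_1=f\chi_{\Gamma_{4R}(z)}$. If $\zeta\in\Gamma_R(z)$ and $|z|\le s<1$, then $|s\zeta-z|\le2R\delta$. Hence, outside $\Gamma_{4R}(z)$, the Poisson kernel for $s\zeta$ is at most four times that for $z$. This gives $\tilde f_2(s\zeta)\le4\tilde f(z)<\lambda/2$.

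Thus the radial maximal function of $\tilde f_1$ exceeds $\lambda/2$ on the set in question. By the Hardy–Littlewood theorem, the set has Lebesgue measure at most a constant times $\|f_1\|_1/\lambda$. The Poisson kernel for $z$ is at least $1/(16R^2\delta)$ on $\Gamma_{4R}(z)$, so $\|f_1\|_1\le16R^2\delta\tilde f(z)$. Since this kernel is at most $2/\delta$ everywhere, the lemma follows. $\square$

Fix a nonempty weak peak set $S$ for $H^\infty$, and let $\widehat S=\{m\in M:S(m)\subset S\}$. The main step toward Theorem 1.4 is the next lemma. Separation results of a related kind for $QC$-level sets were obtained by Izuchi [11].

**Lemma 7.2.** *Let each of $u$, $v$ be the minimum of finitely many functions of the form $\tilde\chi_E$. Suppose that $uv=0$ on $\widehat S$. Then there is a clopen set $G$ such that for $m\in\widehat S$,*
$$u(m)>0\ \Rightarrow\ S(m)\subset G,\qquad v(m)>0\ \Rightarrow\ S(m)\cap G=\emptyset.$$

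*Proof.* For $l\ge1$, the compact set
$$K_l=\{m\in M:u(m)\ge4^{-l},\ v(m)\ge4^{-l}\}$$
is disjoint from $\widehat S$. By Lemma 2.1, $\mu_m(S)=0$ for every $m\in K_l$. By regularity and compactness, there is a clopen set $N_l\supset S$ such that the function $w_l=\tilde\chi_{N_l}$ is less than $2^{-l}$ on $K_l$. Define the open sets
$$U_l=\{z\in\mathbf D:u(z)>2^{-l},\ w_l(z)>1/2\},\qquad V_l=\{z\in\mathbf D:v(z)>2^{-l},\ w_l(z)>1/2\}.$$
Put $U=\bigcup_lU_l$ and $V=\bigcup_lV_l$. Let $G$ be the set of $\zeta\in\mathbf T$ for which there is an $r\in[0,1)$ such that
$$r\zeta\in U\qquad\text{and}\qquad s\zeta\notin V\ \text{ for all }s\in[r,1).$$
Define $G'$ in the same way, with $U$ and $V$ interchanged. Since $r$ may be taken rational, $G$ and $G'$ are Borel sets, and they are clearly disjoint. By symmetry, it suffices to show that $\mu_m(G)=1$ when $m\in\widehat S$ and $u(m)>0$.

Fix such an $m$. Then $v(m)=0$ and $w_l(m)=1$ for all $l$. Let $\mathfrak z$ be an ultrafilter on $\mathbf D$ converging to $m$, and fix $R\geq 1$. If $\zeta\in\Gamma_R(z)$, then the hyperbolic distance from $z$ to $|z|\zeta$ is bounded in terms of $R$. Harnack's inequality gives
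$$u(|z|\zeta)\ge u(z)/c_R,\qquad 1-w_l(|z|\zeta)\le c_R(1-w_l(z)).$$
Taking one $l$ with $2^{-l}<u(m)/c_R$, we see that for $\mathfrak z$-almost all $z$,
$$|z|\zeta\in U\quad\text{for every }\zeta\in\Gamma_R(z).\tag{7.1}$$

Let $Z_l(z)$ be the set of $\zeta\in\Gamma_R(z)$ such that $s\zeta\in V_l$ for some $s\in[|z|,1)$. Apply Lemma 7.1 to $w_l$ and to each of the harmonic functions whose minimum is $v$. We obtain
$$\mu_z(Z_l(z))\le c_R\min\{2^lv(z),w_l(z)\}.$$
Choose $l_0$ with $4^{-l_0}<u(m)$, and consider $z$ with $u(z)>4^{-l_0}$. For $l\ge l_0$, either $v(z)<4^{-l}$ or $z\in K_l$. In both cases the above minimum is at most $2^{-l}$. Hence for every $L\ge l_0$,
$$\sum_{l=1}^\infty\mu_z(Z_l(z))\le c_R\big(2^{L+1}v(z)+2^{-L}\big).$$
Since $v(m)=0$ and $L$ is arbitrary, the left-hand side tends to $0$ along $\mathfrak z$. By (7.1), $G$ contains $\Gamma_R(z)\setminus\bigcup_lZ_l(z)$ for $\mathfrak z$-almost all $z$. Therefore $\mu_m(G)\ge1-c/R$. Letting $R\to\infty$ completes the proof. $\square$

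**Lemma 7.3.** *If $f\in C(X)$ is constant on every support set contained in $S$, then $f|S\in H^\infty|S$.*

*Proof.* Since $S$ is a weak peak set, $H^\infty|S$ is closed in $C(S)$ [5, Section II.12]. Hence
$$B=\{g\in L^\infty:g|S\in H^\infty|S\}$$
is a closed algebra between $H^\infty$ and $L^\infty$. Let $B'$ be the closed algebra generated by $B$ and $f$. The Chang–Marshall theorem [4,12] says that such an algebra is determined by the set of those $m\in M$ for which $\mu_m$ is multiplicative on it.

Suppose that $\mu_m$ is multiplicative on $B$. If $m\in\widehat S$, then $f$ is constant on $S(m)$, so $\mu_m$ is multiplicative on $B'$. If $m\notin\widehat S$, choose a clopen set $N$ disjoint from $S$ with $\mu_m(N)>0$. Since $\chi_NL^\infty\subset B$, we have $\mu_m(N)=1$, and $\mu_m$ is multiplicative on all of $L^\infty$. It follows that $B'=B$. $\square$

*Proof of Theorem* 1.4. Suppose that $S$ has the stated property and that $f\in H^\infty$ is real on $S$. For $m\in\widehat S$ we have $\int(f-m(f))^2d\mu_m=0$, so $f$ is constant on $S(m)$. If $f$ were not constant on $S$, then for some $\alpha\in\mathbf R$ both $\{\operatorname{Re}f<\alpha\}$ and $\{\operatorname{Re}f>\alpha\}$ would meet $S$. No support set contained in $S$ could meet both. Thus $S$ is a set of antisymmetry.

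Conversely, let $S$ be a set of antisymmetry. It suffices to consider clopen sets $U_i$. The case $p=1$ is trivial, since singletons are support sets.

Let $p=2$. For clopen sets $E$ and $F$, write $E\prec F$ if every support set that is contained in $S$ and meets $E$ is contained in $F$. This relation is transitive, and it implies $E\cap S\subset F$. If $E\prec F$, then Lemma 7.2, with $u=\tilde\chi_E$ and $v=\tilde\chi_{X\setminus F}$, provides a clopen set $G$ such that $E\prec G\prec F$.

Suppose that no support set contained in $S$ meets both $U_1$ and $U_2$. Then $U_1\prec X\setminus U_2$. As in the proof of Urysohn's lemma, we obtain clopen sets $G_r$, indexed by the dyadic rationals in $[0,1]$, such that
$$G_0=U_1,\qquad G_1=X\setminus U_2,\qquad G_r\prec G_s\ \text{ for }r<s.$$
The function $f(x)=\inf(\{r:x\in G_r\}\cup\{1\})$ is continuous on $S$. It equals $0$ on $U_1\cap S$ and $1$ on $U_2\cap S$. Let $x$ and $y$ lie in one support set contained in $S$. If $f(x)<r<s$, then $x\in G_r$, and hence $y\in G_s$. Thus $f(y)\le f(x)$, and by symmetry $f(x)=f(y)$. By Tietze's theorem and Lemma 7.3, the nonconstant real function $f|S$ belongs to $H^\infty|S$. This contradiction proves the case $p=2$.

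Assume now that the assertion holds for some $p\ge2$, and let $U_1,\dots,U_{p+1}$ each meet $S$. Set
$$u=\min\{\tilde\chi_{U_1},\dots,\tilde\chi_{U_p}\},\qquad v=\tilde\chi_{U_{p+1}}.$$
Suppose that no support set contained in $S$ meets all $p+1$ sets. Then $uv=0$ on $\widehat S$. Let $G$ be given by Lemma 7.2. By the induction hypothesis, $u(m)>0$ for some $m\in\widehat S$, so $G$ meets $S$. But no support set contained in $S$ meets both $G$ and $U_{p+1}$. This contradicts the case $p=2$ and completes the induction. $\square$

Combining our results, we obtain the following picture of Bishop's decomposition for $H^\infty+C$.

**Corollary 7.4.** *Every maximal set of antisymmetry $S$ for $H^\infty+C$ is a disjoint union of maximal support sets. Any finitely many nonempty relatively open subsets of $S$ are met by a single one of them. If there is more than one, then there are uncountably many, and each is nowhere dense in $S$.*

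*Proof.* The set $S$ is a weak peak set for $H^\infty+C$, and it lies in the fiber of $X$ over a point of $\mathbf T$. That fiber is a peak set for $H^\infty$, and on it the two algebras have the same restrictions. Hence $S$ is a weak peak set and a set of antisymmetry for $H^\infty$ [5, Sections II.12 and II.13].

A support set for $H^\infty+C$ is a set of antisymmetry for that algebra, so if it meets $S$, it is contained in $S$. The first two assertions now follow from Corollary 1.3 and Theorem 1.4.

Let $S_0\subsetneq S$ be a support set, and suppose that $\emptyset\ne U\cap S\subset S_0$ for an open set $U$. By Theorem 1.4, some $S(m)\subset S$ meets both $U$ and $X\setminus S_0$. Then $\mu_m(S_0)>0$ although $S(m)\not\subset S_0$, contrary to Lemma 2.1. Thus $S_0$ is nowhere dense in $S$, and Baire's theorem finishes the proof. $\square$
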